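# BIFURCATION VALUES OF POLYNOMIAL MAPPINGS VIA MINIMAL MODELS AT INFINITY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We extend the theorem of Suzuki and Hà–Lê to complex polynomial mappings with two-dimensional fibres, with no hypothesis on the singularities at infinity. Near a smooth non-ruled fibre, local triviality is detected by two numbers, or by vanishing homology. For a fibre of log general type, the Euler characteristic alone decides.

## 1. INTRODUCTION

A polynomial mapping $F:\mathbb C^n\to\mathbb C^k$ need not be a locally trivial $C^\infty$ fibration near a regular value, as $x+x^2y$ shows at $0$. The values where local triviality fails form the *bifurcation locus* $B(F)$. The basic problem is to decide whether a given regular value belongs to it.

For $n=2$, $k=1$, this happens exactly when the Euler characteristic of the fibre jumps [Su], [HL]. Joiţa and Tibăr [JT] settled the case $n=k+1$. In higher fibre dimension, such a criterion is known for functions with isolated singularities at infinity [Pa], see also [ST]. In general one has supersets of $B(F)$, which depend on the coordinates. They come from regularity conditions [KOS] or from Newton polyhedra, as in Némethi–Zaharia [NZ] and Chen–Dias–Takeuchi–Tibăr [CDTT]; see [Ta] for cases of equality. Jelonek and Kurdyka [JK] record the exact computation for $n\ge3$ as an open problem.

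We treat the case $n=k+2$, which includes polynomials in three variables. Write $X_b=F^{-1}(b)$.

Call a smooth affine surface $Y$ *nef at infinity* if it has a log canonical completion $(\bar Y,D)$ such that $K+D$ has non-negative degree on every component of $D$. We then put
$$\lambda(Y)=(K+D)\cdot D .$$
This rational number is a topological invariant (Lemma 2.4). A connected $Y$ is nef at infinity whenever its log Kodaira dimension $\bar\kappa(Y)$ is non-negative. By [Mi], the latter means that $Y$ is not *ruled*, i.e. contains no Zariski open cylinder $C\times\mathbb C$.

Let $c\in\operatorname{Im}F\setminus\overline{F(\operatorname{Sing}F)}$. For $R\gg0$ and $b$ close to $c$, the manifolds $\mathcal K_b=X_b\cap\{\|x\|\le R\}$ form a trivial family, and $\mathcal K_c$ is a deformation retract of $X_c$. This defines the *specialisation map* $H_*(X_c;\mathbb Z)\to H_*(X_b;\mathbb Z)$.

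**Theorem 1.1.** *Let $F:\mathbb C^{k+2}\to\mathbb C^k$ be a polynomial mapping and let $c\in\operatorname{Im}F\setminus\overline{F(\operatorname{Sing}F)}$. Suppose that $X_b$ is connected for $b\ne c$ near $c$, and that $X_c$ is nef at infinity (for instance, has no ruled component). Then $\chi(X_b)\ge\chi(X_c)$ for $b$ near $c$, and equality forces $X_b$ to be nef at infinity. The following are equivalent:*

(a) *$c\notin B(F)$;*

(b) *the fibres near $c$ are homeomorphic to $X_c$;*

(c) *$\chi(X_b)$ and $\lambda(X_b)$ are constant near $c$;*

(d) *the specialisation map is bijective for all $b$ near $c$;*

(e) *along every algebraic arc through $c$, after a finite base change, the fibres have a simultaneous normal crossing completion.*

*If a component of $X_c$ is of log general type, these conditions are equivalent to the constancy of $\chi(X_b)$ near $c$.*

For polynomials of general type we obtain the whole bifurcation set.

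**Theorem 1.2.** *Let $f:\mathbb C^3\to\mathbb C$ be a polynomial whose general fibre $X_{\rm gen}$ is connected and of log general type. Then $c\in B(f)$ if and only if $c$ is a critical value, or $\chi(X_c)\neq\chi(X_{\rm gen})$, or $X_c$ has a ruled component.*

**Corollary 1.3.** *For such $f$, one has $B(f^\sigma)=\sigma(B(f))$ for every field automorphism $\sigma$ of $\mathbb C$. If $f$ has algebraic coefficients, $B(f)$ can be computed by an algorithm.*

Theorem 1.1 leaves out certain ruled fibres, described in Lemma 2.3. Its criteria fail for them (§6), and we do not settle that case beyond Theorem 1.2. The proofs apply to any morphism of smooth affine varieties with two-dimensional fibres.

We run a minimal model program that never touches the affine special fibre, at the cost of losing projectivity. The Bogomolov–Miyaoka–Yau inequality then controls the jump of $\chi$. When there is no jump, a second program removes the vertical components at infinity, unless the fibres carry $\mathbb C^*$-fibrations.

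Condition (e) is a counterpart at infinity of Laufer's simultaneous resolution theorem [La]. The local analogue of the Euler criterion, the $\mu$-constant problem for surfaces, is treated in the recent preprint [OA], which we do not use. Minimal models were applied to deformations of surfaces in [KSB], and to Euler characteristics of degenerations in [Oh]. Contracting first on a divisor and then in the ambient space is an idea used in [Ko].

## 2. AFFINE SURFACES AND THEIR LINKS AT INFINITY

We use the terms lc, plt, klt, dlt, slc and snc as in [KM2], [K+]. Intersection numbers on normal surfaces are Mumford's.

**Definition 2.1.** A *completion* of a smooth affine surface $Y$ is a compact normal surface $\bar Y\supset Y$, bimeromorphic to a projective closure through the identity of $Y$, such that $(\bar Y,D)$ is lc. Here $D=\bar Y\setminus Y$ is reduced. The *link* of $Y$ is the oriented boundary of a regular neighbourhood of $D$.

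If $Y$ is connected, then $D$ is connected and supports a divisor of positive square, and $\bar\kappa(Y)=\kappa(K+D)$. We shall use two standard facts about such surfaces.

(S1) If an effective $\mathbb Q$-divisor is negative on each of finitely many curves, their intersection matrix is negative definite and they can be contracted.

(S2) If $N\ne0$ is effective and nef, with $N^2=0$ and $K\cdot N<0$, then there is a $\mathbb P^1$-fibration whose fibre class is proportional to $N$. The support of $N$ is a union of its fibres.

**Lemma 2.2.** *Let $Y$ be nef at infinity. On every completion there is an effective $\mathbb Q$-divisor which is negative on each curve $C\subset D$ with $(K+D)\cdot C<0$.*

*Proof.* Take an snc completion dominating both the given one and a nef one. There $K+D=P+N$, where $P$ is nef on the boundary and $N\ge0$. Both properties survive push-forward, and the push-forward of $N$ is the required divisor. □

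**Lemma 2.3.** *Let $Y$ be connected and not nef at infinity. Then $\bar\kappa(Y)=-\infty$. Moreover, either its link has finite fundamental group, or $Y$ has a $\mathbb C$-fibration over an affine curve. If the link is aspherical, it is the oriented link of a normal surface singularity.*

*Proof.* Start from an snc completion and successively contract curves $C\subset D$ with $C^2<0$ and $(K+D)\cdot C<0$. The pair remains dlt. We end with a component $C$ such that $(K+D)\cdot C<0\le C^2$. Since $C$ is nef, $\bar\kappa(Y)=-\infty$.

If $D=C$, the link is a Seifert manifold with non-zero Euler number, over an orbifold of positive Euler characteristic. Its fundamental group is finite.

Otherwise $C$ meets $D-C$ in a single point, by adjunction. A crepant weighted blow-up there, if needed, gives $C^2=0$. By (S2), $C$ supports a fibre of a $\mathbb P^1$-fibration, and $D$ has degree one on the general fibre. So $Y$ has an snc completion whose boundary consists of a section, at least one smooth fibre, and negative definite parts of other fibres. By the splitting rule R6 of [Ne1], the link is a connected sum of copies of $S^1\times S^2$ and boundaries of negative definite plumbings. The last assertion follows. □

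**Lemma 2.4.** *Let $D$ be a connected compact reduced curve on a normal surface. Suppose that the pair is lc and $K+D$ is nef on $D$. Let $M$ be the oriented boundary of a regular neighbourhood of $D$.*

(a) *$M$ is aspherical, and $(K+D)\cdot D$ depends only on its homotopy type.*

(b) *If $K+D$ is positive on every component of $D$, the intersection matrix of $D$ depends only on the oriented homotopy type of $M$.*

*Proof.* By the classification of lc surface pairs, a point of $D$ is plt, or a toric node, or a dihedral point. Over a component $D_j$, with the points of the last two kinds removed, $M$ is a Seifert manifold $M_j$. By adjunction, its base has orbifold Euler characteristic $-(K+D)\cdot D_j\le0$. Over a node $M$ is $T^2\times I$. Over a dihedral point it is the twisted $I$-bundle over the Klein bottle.

No piece is a solid torus. So the gluing tori are incompressible and $M$ is aspherical. Homotopy equivalences of such manifolds are homotopic to homeomorphisms [Wa], [Sc]. The canonical torus decomposition [NS] is obtained by merging pieces whose fibrations match. Merging preserves the sum of the orbifold Euler characteristics, which proves (a).

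In case (b) no fibrations match, because the surface has quotient singularities at the nodes and dihedral points. Thus the $M_j$ are exactly the canonical pieces with hyperbolic base. For a torus between two of them, let $m$ be the absolute intersection number of the two fibres. Then $D_i\cdot D_j=\sum1/m$, summed over the tori between $M_i$ and $M_j$. Fill $M_j$ along the fibres of its neighbours, using the rational longitude for a Klein bottle piece. Then $D_j^2$ is the resulting Euler number, plus $2/m$ for each torus joining $M_j$ to itself. This proves (b); compare the decomposition matrix of [Ne2]. □

Homeomorphic affine surfaces have homotopy equivalent links. Hence $\lambda$ is well defined and topologically invariant.

**Lemma 2.5.** *Let $Y,Y'$ be connected smooth affine surfaces, related by an orientation-preserving homeomorphism. If $Y$ is of log general type, then $Y'$ is nef at infinity.*

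*Proof.* On a nef completion of $Y$, the divisor $K+D$ is big. So the boundary curves on which it vanishes can be contracted. The result satisfies Lemma 2.4(b), with $\lambda>0$ and a matrix having a positive eigenvalue.

If $Y'$ were not nef at infinity, the common link would be that of a normal singularity, by Lemma 2.3. An lc singularity has a spherical link or has $\lambda=0$, so this one is not lc. Its lc modification then satisfies Lemma 2.4(b) with a negative definite matrix, a contradiction. □

## 3. MINIMAL MODELS AT INFINITY

In §3 and §4, $t:X\to\Delta$ is the restriction over a small disc of a smooth morphism from an affine threefold to a smooth curve. We assume that $X_t$ is connected for $t\neq0$, and that $X_0$ is non-empty and nef at infinity. We shrink $\Delta$ whenever necessary.

**Definition 3.1.** A *model* is a normal complex threefold $\mathcal X$, proper over $\Delta$ and bimeromorphic to a projective closure of $X$, with reduced divisors $S,E,H$ such that:

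(i) $\mathcal X_0=\operatorname{div}(t)=S+E$ is reduced and $H$ is horizontal. The divisors $K_{\mathcal X}$, $S$ and all components of $E+H$ are $\mathbb Q$-Cartier.

(ii) $(\mathcal X,H+E+S)$ is lc and $(\mathcal X,H+E)$ is dlt.

(iii) $X'=\mathcal X\setminus(E\cup H)$ is a Stein open subset of $X$ containing $X_0$, and $S=\overline{X_0}$. Moreover $\chi(X'_t)\le\chi(X_t)$ for $t\ne0$, with equality only if $X'=X$.

(iv) $E$ is projective.

The model is *dlt* if $(\mathcal X,H+E+S)$ is dlt. We put
$$L=K_{\mathcal X}+H+E+S,\qquad D_0=S\setminus X_0,\qquad \Gamma=S\cap E .$$

After a finite base change, semistable reduction [KKMS] gives a smooth projective dlt model. Its construction only modifies the boundary, so $X'=X$.

**Lemma 3.2.** *In any model, $(S,D_0)$ is a completion of $X_0$ and $L|_S=K_S+D_0$. The scheme $\Gamma$ is reduced, $E|_S\le\Gamma$, and $H|_S=D_0-\Gamma$.*

*Proof.* As $\mathcal X$ is klt, the divisors $S$, $E$ and $\mathcal X_0$ are Cohen–Macaulay [KM2, 5.25]. Every curve in $D_0$ lies in $E\cup H$. By log canonicity, $H+E+S$ has exactly two branches at a general point of this curve, both smooth. Hence $S$ is normal and the different is $D_0$.

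If the second branch lies in $H$, then $S$ is Cartier there and the pair is snc. If it lies in $E$, then $\mathcal X$ is transversally $\{xy=t^m\}$, and $E|_S$ has coefficient $1/m$. Finally, the sequence
$$0\to\mathcal O_{\mathcal X_0}\to\mathcal O_S\oplus\mathcal O_E\to\mathcal O_\Gamma\to0 \tag{1}$$
shows that $\Gamma$ has no embedded points. □

For $\Theta=H+E+S$ or $\Theta=H+E$, adjunction of $K_{\mathcal X}+\Theta$ makes $E$ a projective slc pair. The cone theorem holds for it. Every $(K_{\mathcal X}+\Theta)$-negative extremal ray of $\overline{NE}(E)$ has a contraction $g_E:E\to E_1$ onto a projective scheme, with
$$g_{E*}\mathcal O_E=\mathcal O_{E_1},\qquad R^1g_{E*}\mathcal O_E=0 .$$
These statements are [Fu2, Theorems 1.19 and 1.7].

**Definition 3.3.** We consider two kinds of contraction data.

*First kind:* the model is dlt and $\Theta=H+E+S$. The datum is either an $L$-negative extremal ray of $\overline{NE}(E)$, or a single curve $C\subset H\cap S$ with $L\cdot C<0$. In the latter case we set $g_E=\mathrm{id}$.

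*Second kind:* $\Theta=H+E$. The datum is an extremal ray $R$ of $\overline{NE}(E)$ with $L\cdot R=0$ and $S\cdot R>0$.

**Proposition 3.4.** *Each datum gives bimeromorphic morphisms $\mathcal X\xrightarrow{g}\mathcal Y\xleftarrow{g^+}\mathcal X^+$ over $\Delta$ with the following properties.*

- *In $\mathcal X_0$, the map $g$ contracts exactly the curves of the datum.*
- *$-(K+\Theta)$ is $g$-ample, $g^+$ is small, and $K+\Theta^+$ is $g^+$-ample.*
- *$\mathcal X^+$, with the strict transforms of $S,E,H$, is a model. For the first kind it is dlt. For the second kind, $X'$ is unchanged, and $L$ and $L^+$ are pulled back from one divisor on $\mathcal Y$.*

*Proof.* Put $L'=K_{\mathcal X}+\Theta$.

*Step 1: contraction on $S$.* The curves of the datum which lie in $S$ are components of $D_0$. Some effective divisor on $S$ is negative on all of them. For the first kind this is Lemma 2.2. For the second kind take $E|_S$, since $E\sim-S$. By (S1) we get a contraction $g_S:S\to S_1$.

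Set $G=H|_S$ for the first kind and $G=(H+E)|_S$ for the second. By Lemma 3.2, its coefficients lie in $[0,1]$ and
$$-\Gamma-K_S-G\equiv-L'|_S .$$
For small rational $\delta>0$, the divisor $N=-\Gamma-K_S-(1-\delta)G$ is therefore $g_S$-nef. For such a divisor on a normal surface, Sakai's theorem [Sa, 6.3] gives $R^1g_{S*}\mathcal O_S(K_S+\lceil N\rceil)=0$. This reads
$$R^1g_{S*}\mathcal O_S(-\Gamma)=0. \tag{2}$$

*Step 2: contraction on $\mathcal X_0$.* By (2), $g_{S*}\mathcal O_\Gamma$ is the structure sheaf of a closed subspace $\Gamma_1\subset S_1$. The maps $g_E$ and $g_S$ contract the same components of $\Gamma$. So $g_E|_\Gamma$ factors through a finite map $\Gamma_1\to E_1$.

The push-out $\mathcal Y_0=S_1\sqcup_{\Gamma_1}E_1$ of a closed embedding and a finite map exists as a proper algebraic space [Ar, Theorem 6.1]. Let $g_0:\mathcal X_0\to\mathcal Y_0$ be the induced map. Sequence (1) gives $g_{0*}\mathcal O=\mathcal O$. The sequence
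$$0\to\mathcal O_S(-\Gamma)\to\mathcal O_{\mathcal X_0}\to\mathcal O_E\to0$$
together with (2) gives $R^1g_{0*}\mathcal O=0$.

*Step 3: contraction on $\mathcal X$.* A morphism of compact complex spaces with these two properties extends to any deformation of its source, with a suitable deformation of its target [KM1, 11.4]. We obtain $g:\mathcal X\to\mathcal Y$ over $\Delta$.

By Nakayama's lemma, $R^1g_*\mathcal O=0$ and $g_*\mathcal O=\mathcal O$. Thus $\mathcal Y$ is normal, and $g$ is an isomorphism near $X_0$. The divisor $-L'$ is ample on the fibres over $\mathcal Y_0$, so it is $g$-ample.

*Step 4: construction of $\mathcal X^+$.* On the fibres of $g_0$, every $\mathbb Q$-Cartier divisor is numerically a rational multiple of $L'$. By the base point free theorem [Na], the difference is pulled back from $\mathcal Y$.

The relative canonical algebra of the klt pair $(\mathcal X,(1-\epsilon)\Theta)$ is locally finitely generated [Fu3, Theorem 1.18]. Hence so is that of $L'$. Let $g^+:\mathcal X^+\to\mathcal Y$ be its relative Proj. Every $g$-exceptional divisor is covered by $L'$-negative curves, so it is contracted and $g^+$ is small.

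Strict transforms of $\mathbb Q$-Cartier divisors remain $\mathbb Q$-Cartier, by the proportionality above. This gives (i). By the negativity lemma, discrepancies of $(\mathcal X,\Theta)$ do not decrease, and they increase strictly for centres in the exceptional locus $\operatorname{Ex}(g)$. So $(\mathcal X^+,\Theta^+)$ is dlt. For the second kind $L$ descends to $\mathcal Y$, so the full pair stays lc. This gives (ii). Also $E^+$ is projective over $E_1$, which gives (iv).

*Step 5: condition* (iii). The set $\operatorname{Ex}(g)\cap X'$ is a horizontal hypersurface disjoint from $X_0$. Thus $X'\setminus\operatorname{Ex}(g)$ is Stein. By Hartogs' theorem, its complement in $\mathcal X^+$ has pure codimension one, and hence equals $E^+\cup H^+$.

Let $\Phi\subset\mathcal X_t$, $t\ne0$, be a one-dimensional fibre of $g$. Since $H^1(\mathcal O_\Phi)=0$, it is a union of copies of $\mathbb P^1$ without cycles. The set $\Phi\cap H$ is non-empty because $X'$ is Stein. It is connected by the Kollár–Shokurov connectedness lemma. Hence $\chi(\Phi\setminus H)$ is the number of components of $\Phi$ not contained in $H$. This proves (iii).

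For the second kind no such $\Phi$ exists, because $L'=L$ off $\mathcal X_0$. □

We call $\mathcal X\dashrightarrow\mathcal X^+$ a *step* of the corresponding kind.

**Lemma 3.5.** *Every sequence of steps of one kind is finite.*

*Proof.* This is Shokurov's special termination (see [Fu1]). We recall the argument, since $\mathcal X$ need not be projective.

A step creates no lc centre of $(\mathcal X,\Theta)$ and destroys those contained in $\operatorname{Ex}(g)$. So eventually none is contained in $\operatorname{Ex}(g)$. The monotonicity of discrepancies then passes by adjunction to $(V,\mathrm{Diff}_V)$ for each vertical component $V$ of $\Theta$. It also passes to $(C,\mathrm{Diff}_C)$ for each curve $C\subset\lfloor\mathrm{Diff}_V\rfloor$. All coefficients of these differents are $1$ or of the form $1-1/m$, with $m\ge1$.

If $\operatorname{Ex}(g)$ meets $C$, a coefficient of $\mathrm{Diff}_C$ drops. This happens finitely often, so eventually $\operatorname{Ex}(g)$ misses $\lfloor\mathrm{Diff}_V\rfloor$. Consider the finite number
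$$\sum_{m\ge1}\#\{\text{divisors over }V\setminus\lfloor\mathrm{Diff}_V\rfloor\text{ of discrepancy}<-1+1/m\}.$$
It never increases, and it drops whenever $V^+$ contains a curve contracted by $g^+$.

Once it is stationary, $V\to V^+$ is a morphism contracting all $g$-exceptional curves of $V$. Each further step lowers $b_2(V)$ for some $V$, so the sequence stops. □

## 4. ONE-PARAMETER FAMILIES

**Theorem 4.1.** *One has $\chi(X_t)\ge\chi(X_0)$. If equality holds, then $X_t$ is nef at infinity and one of the following occurs.*

(I) *After a finite base change, $X$ is the complement of a relative snc divisor in a smooth proper family of completions.*

(II) *For $t\ne0$, one has $\lambda(X_t)>\lambda(X_0)$ and the specialisation map is not bijective. Neither $X_t$ nor any component of $X_0$ is of log general type.*

Given a model and $x\in\mathcal X_0$, let $\psi(x)$ be the Euler characteristic of the Milnor fibre of $t$ at $x$, with $H$ removed. The function $\psi$ is constructible and equals $1$ on $X_0$. By properness,
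$$\chi(X'_t)-\chi(X_0)=\int_{\mathcal X_0\setminus X_0}\psi\,d\chi . \tag{3}$$

**Lemma 4.2.** (a) *In a dlt model, $\psi(x)=0$ if $x$ lies on at least two components of $H+E+S$. Otherwise $\psi(x)\ge1$.*

(b) *In any model, $\psi(x)\ge0$ for $x\in D_0\setminus E$. Equality holds outside a finite set, and it implies that $(\mathcal X,H)$ is analytically a product over $\Delta$ near $x$.*

*Proof.* (a) A point on three components is snc, and $\psi=0$ there.

If $x$ lies on exactly two, take a local cover, étale in codimension one, on which both become Cartier. Their intersection is a smooth curve by the dlt condition, so the cover is snc. Its Milnor fibre minus $H$ has the homotopy type of a circle. The cover is étale over the smooth set $X'$, hence $\psi(x)=0$.

If $x$ lies on one component, the Milnor fibre is a smoothing of a normal surface germ. It is connected and Stein, and has $b_1=0$ by [GS]. So $\psi(x)\ge1$.

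(b) Take the local cyclic cover on which $H$ becomes Cartier, with equation $z=0$. It is étale over $X'$. The map $(z,t)$ is flat, and by log canonicity its central fibre is a smooth curve or a node.

In the first case the cover is snc and $\psi(x)=0$. This is the case at general points of $D_0\setminus E$.

In the second case the cover is $\{uv=\varphi(z,t)\}$, with $\varphi(z,0)\not\equiv0$. The Euler characteristic of its Milnor fibre minus $\{z=0\}$ is the number of distinct small non-zero roots of $\varphi(\cdot,t)$. So $\psi(x)\ge0$, and equality forces $\varphi$ to be a unit times a power of $z$.

Whenever $\psi(x)=0$, the field $\partial/\partial t$ thus lifts to a holomorphic vector field on the cover, tangent to $\{z=0\}$. Averaging it over the covering group and integrating gives the product structure. □

*Proof of Theorem 4.1.*

*Step 1: the inequality.* Start from a semistable model and perform steps of the first kind as long as possible. We reach a dlt model in which $L$ is nef on $E\cup D_0$.

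Let $V$ be a component of $E$, and let $D_V$ be the reduced curve cut on it by the other components of $H+E+S$. Outside $D_V$ the divisor $V$ is Cartier, so $L|_V=K_V+D_V$. Since this divisor is nef, the logarithmic Bogomolov–Miyaoka–Yau inequality [K+, 10.8 and 10.14] gives
$$0\le (L|_V)^2\le3\chi_{\rm orb}(V\setminus D_V)\le3\chi(V\setminus D_V).$$
Here $\chi_{\rm orb}$ counts a quotient singularity of order $r$ with weight $1/r$. On $V\setminus D_V$ one has $\psi=1$ outside a finite set. So (3) and Lemma 4.2(a) yield
$$\chi(X_t)-\chi(X_0)\ \ge\ \chi(X'_t)-\chi(X_0)\ \ge\ \tfrac13\sum_V(L|_V)^2\ \ge\ 0 .$$

From now on assume $\chi(X_t)=\chi(X_0)$. Then
$$X'=X,\qquad L\text{ is nef on }E\cup D_0,\qquad (L|_V)^2=0\text{ for all components }V\text{ of }E. \tag{4}$$

*Step 2: the second program.* Perform steps of the second kind as long as possible. They preserve (4), because $L$ descends to $\mathcal Y$. At the end, the cone theorem applied to the face $L^\perp$ of $\overline{NE}(E)$ gives
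$$S\cdot C\le0\quad\text{for every curve }C\subset E\text{ with }L\cdot C=0. \tag{5}$$

For each component $H_j$ of $H$, we have $L\cdot H_j\cdot\mathcal X_t=L\cdot H_j\cdot\mathcal X_0\ge0$. Monodromy permutes the components of $H_j\cap\mathcal X_t$ transitively, so $L$ is nef on each of them. Hence $X_t$ is nef at infinity. By Lemma 3.2,
$$\lambda(X_t)=L\cdot H\cdot(S+E),\qquad\lambda(X_0)=L\cdot H\cdot S+L\cdot\Gamma. \tag{6}$$

*Step 3: the case $E=\emptyset$.* By (3) and Lemma 4.2(b), $\psi$ vanishes on $D_0$. So $(\mathcal X,H)$ is locally a product along $\mathcal X_0$. Functorial log resolution commutes with multiplication by a disc, and applying it gives (I).

*Step 4: the case $E\ne\emptyset$.* The fibre $\mathcal X_0$ is connected and $S$ is normal, so every component of $S$ meets $E$.

Let $V$ be a component of $E$ meeting $S$. By abundance for lc surfaces, $L|_V$ is semi-ample. It is not numerically trivial, since an ample curve would then violate (5). By (4), it defines a fibration $\phi$ of $V$ over a curve.

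The divisor $S$ is non-negative on a general fibre of $\phi$, and non-positive on all fibre components by (5). Hence it vanishes on all of them, and $S\cap V$ is a union of whole fibres. Therefore
$$L\cdot C=E\cdot C=0\quad\text{for every curve }C\subset\Gamma .$$

Thus $N=E|_S$ is nef, $N^2=L\cdot N=0$, and $\Gamma$ is negative semi-definite on $S$. On each component of $S$, the curve $D_0$ is connected and supports a divisor of positive square. So $H\cap S$ meets $\Gamma$ there. This has two consequences.

First, for some $V$ the divisor $H$ meets a fibre of $\phi$ lying in $S$, and contains none of its components. So $H\cap V$ contains a curve horizontal for $\phi$, and $L\cdot H\cdot E>0$. By (6), $\lambda(X_t)>\lambda(X_0)$.

Secondly, $K_S\cdot N=-H|_S\cdot N<0$ on each component of $S$. By (S2) there is a $\mathbb P^1$-fibration $q:S\to T$ for which $\Gamma$ is a union of fibres. A general fibre $C$ satisfies $L\cdot C=0$ and $H\cdot C=2$. It lies in the smooth locus of $\mathcal X$ and has trivial normal bundle, so its deformations fill a neighbourhood. They are fibres of $\mathbb P^1$-fibrations $q_t:\mathcal X_t\to T_t$, which restrict to $\mathbb C^*$-fibrations of $X_t$. Since $L$ vanishes on these moving curves, neither $X_t$ nor any component of $X_0$ is of log general type.

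*Step 5: homology when $E\neq\emptyset$.* Suppose that the specialisation map is bijective. Then $X_0$ is connected. We show that $X_t$ is homeomorphic to $X_0$, which contradicts $\lambda(X_t)>\lambda(X_0)$.

Let $P\subset T$ be the complement of small open discs around $q(\Gamma)$, and put $U_0=X_0\cap q^{-1}(P)$. Then $X_0$ is $U_0$ with an open collar attached. Deforming the fibres over $\partial P$ cuts $X_t$ into two parts. One is a deformation $U_t$ of $U_0$. The other is $W=X_t\cap q_t^{-1}(Q)$, for a compact subsurface $Q\subset T_t$.

As in (3), $\chi(U_t)-\chi(U_0)$ is a sum of values of $\psi$ on $D_0\setminus E$. These are non-negative. The number $\chi(W)$ is the sum of the Euler characteristics of its special fibres. A non-empty fibre of a $\mathbb C^*$-fibration on a smooth affine surface has $\chi\ge0$, with equality only for a possibly multiple $\mathbb C^*$ [Za], [Mi].

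Since $\chi(X_t)=\chi(X_0)$, all these terms vanish. Lemma 4.2(b), resolution and Ehresmann's theorem then show that the $U_t$ form a trivial family. Our assumption gives
$$H_*(W,\partial W;\mathbb Z)=H_*(X_t,U_t;\mathbb Z)=0 .$$

Give $Q^\circ=q_t(W)$ the orbifold structure defined by the fibre multiplicities. The group $H_1^{\rm orb}(Q^\circ,\partial Q)$ is a quotient of $H_1(W,\partial W)$, so it vanishes. Hence each component of $Q^\circ$ is either a disc, or a once-punctured disc with no multiple fibre.

Over a disc, $H_1(W;\mathbb Q)$ would be generated by a loop in a fibre. Then $H_1(\partial W;\mathbb Q)\to H_1(W;\mathbb Q)$ would not be injective. So discs do not occur.

Thus all non-empty fibres of $W$ are reduced copies of $\mathbb C^*$, and $W$ is a $\mathbb C^*$-bundle over punctured discs. It is therefore a collar, and $X_t$ is homeomorphic to $X_0$. This contradiction completes the proof of (II). □

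## 5. PROOF OF THEOREM 1.1 AND SOME CONSEQUENCES

A *core* of a manifold is a compact submanifold of codimension zero whose complement is an open collar of its boundary. The next lemma is an engulfing argument of the kind used by Meigniez [Me].

**Lemma 5.1.** *Let $p:X\to U$ be a smooth submersion onto an open ball. Let $\mathcal K\subset X$ be a submanifold of codimension zero, with $p|_{\mathcal K}$ proper and $p|_{\partial\mathcal K}$ submersive. If every $\mathcal K_b$ is a core of $X_b$, then $p$ is locally trivial.*

*Proof.* Call *compression* a compactly supported, fibre-preserving isotopy $\phi_s$ with $\phi_0=\mathrm{id}$ and $\phi_s(\mathcal K)\subset\mathcal K$ for all $s\in[0,1]$. We claim that for any compact $Q\subset X$ and compact polyhedron $P\subset U$, some compression moves $Q$ into $\operatorname{int}\mathcal K$ over a neighbourhood of $P$.

If $P$ is finite, push along the collar lines and extend the vector field to nearby fibres. If $\dim P=d>0$, triangulate $P$ so finely that such a compression $\phi^\sigma$ exists over each $d$-simplex $\sigma$. The set $Q'=\bigcup_{\sigma,s}\phi^\sigma_s(Q)$ is compact. By induction, a compression $\theta$ moves $Q'$ into $\operatorname{int}\mathcal K$ over an open neighbourhood $N$ of the $(d-1)$-skeleton.

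Multiply the time parameters of the $\phi^\sigma$ by cut-off functions on $U$ with disjoint supports, equal to $1$ on $\sigma\setminus N$. Applying these isotopies, followed by $\theta$, proves the claim.

Over a closed cube, the claim yields an exhaustion by sets $\phi_1^{-1}(\mathcal K)$, each contained in the interior of the next. Lift the coordinate vector fields so that they are tangent to all the boundaries. Their trajectories cannot escape to infinity, so they trivialise $p$. □

**5.1. Proof of Theorem 1.1.** Stratify the complement of $\overline{F(\operatorname{Sing}F)}$ algebraically, so that the fibres have a simultaneous snc completion over each stratum. Choose a small ball $U$ around $c$ over which the $\mathcal K_b$ form a trivial family.

Let $Z$ be a connected component of the trace of a stratum on $U\setminus\{c\}$. By the local conic structure, $Z$ is dense in a branch at $c$ of an algebraic variety. A general linear section shows that $Z$ contains a punctured algebraic arc through $c$. Along $Z$, the invariants $\chi$ and $\lambda$ and the property of being nef at infinity are constant. By isotopy extension, so is the property that $\mathcal K_b$ is a core.

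The first assertions now follow from Theorem 4.1. The implications (a)⇒(b) and (a)⇒(d) are clear, and (b)⇒(c) follows from Lemma 2.4.

Each of (c) and (d) gives $\chi(X_b)=\chi(X_c)$ and excludes alternative (II) along every arc. So each implies (e). If $X_c$ has a component of log general type, (II) is excluded automatically, and the constancy of $\chi$ suffices.

Finally assume (e). By Ehresmann's theorem, the family along each arc is trivial after base change. As $\mathcal K_c$ is a core, so is $\mathcal K_b$ along the arc, and hence for all $b\in U$. Lemma 5.1 gives (a). □

**5.2. Proof of Theorem 1.2.** Suppose that none of the three conditions holds. Then $X_c$ is smooth and nef at infinity, and $\chi$ is constant. Alternative (II) is excluded because $X_{\rm gen}$ is of log general type. So (e) holds and $c\notin B(f)$.

Conversely, let $c\notin B(f)$. Then $c$ is a regular value, and $X_c$ is diffeomorphic to $X_{\rm gen}$ preserving orientation. By Lemma 2.5 it is nef at infinity, so Theorem 1.1 gives a simultaneous snc completion. Upper semicontinuity of $h^0(m(K+D))$ shows that $X_c$ is of log general type. In particular it is not ruled. □

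**5.3. Proof of Corollary 1.3.** The preceding proof shows that the third condition of Theorem 1.2 may be replaced by "$X_c$ is not nef at infinity". By Lemma 2.2, this is decided by running the contractions of Lemma 2.3 on the weighted boundary graph of any snc completion. The number $\chi(X_c)$ is computed from the same completion.

All three conditions are thus invariant under field automorphisms, and they can be tested effectively. Finitely many values need testing: those over which a fixed snc compactification of $f$ has a singular or vertical stratum. □

## 6. NEFNESS AT INFINITY AND EXAMPLES

The first example shows that $\lambda$ cannot be dropped from Theorem 1.1(c).

EXAMPLE 6.1. Let $F(x,y,w,t)=(t,\,wxy(x-1)(tx-1))$ and $c=(0,1)$. Near $c$, the fibres are products of $\mathbb C^*$ with a sphere having four punctures if $t\ne0$, and three if $t=0$. None is ruled, and all have $\chi=0$. The invariant $\lambda$ drops from $4$ to $2$, so $c\in B(F)$.

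The other examples show that each conclusion needs the hypothesis of nefness at infinity.

EXAMPLE 6.2. For $f(x,y,z)=x+x^2y$, all fibres are smooth and ruled. Here $\chi(X_0)=1$, while $\chi(X_t)=0$ for $t\neq0$. The inequality of Theorem 1.1 is reversed.

EXAMPLE 6.3. Let $F(x,y,w,t)=(t,\,w(x^2+ty))$ and $c=(0,1)$. All fibres near $c$ are isomorphic to $\mathbb C\times\mathbb C^*$. For $t\ne0$, the specialisation map on $H_1$ is multiplication by $2$. Thus (b) holds, but $c\in B(F)$.

EXAMPLE 6.4. Let $Y$ be Ramanujam's contractible surface [Ra], which is of log general type. Let $\mathfrak m$ be the ideal of a point of $Y$. The smooth affine family $\operatorname{Spec}\mathcal O(Y)[t,\mathfrak m/t]\to\mathbb C$ has general fibre $Y$ and special fibre $\mathbb C^2$. It satisfies (d), but it is not trivial, because $Y$ is not simply connected at infinity. So for functions on affine threefolds, the third condition of Theorem 1.2 cannot be omitted.

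## REFERENCES

[Ar] M. Artin, *Algebraization of formal moduli II*, Ann. of Math. 91 (1970).

[CDTT] Y. Chen, L.R.G. Dias, K. Takeuchi, M. Tibăr, *Invertible polynomial mappings via Newton non-degeneracy*, Ann. Inst. Fourier 64 (2014).

[Fu1] O. Fujino, *Special termination and reduction to pl flips*, in: Flips for 3-folds and 4-folds, Oxford, 2007.

[Fu2] O. Fujino, *Fundamental theorems for semi log canonical pairs*, Algebr. Geom. 1 (2014).

[Fu3] O. Fujino, *Minimal model program for projective morphisms between complex analytic spaces*, arXiv:2201.11315.

[GS] G.-M. Greuel, J. Steenbrink, *On the topology of smoothable singularities*, Proc. Sympos. Pure Math. 40 (1983).

[HL] Hà H.V., Lê D.T., *Sur la topologie des polynômes complexes*, Acta Math. Vietnam. 9 (1984).

[JK] Z. Jelonek, K. Kurdyka, *Reaching generalized critical values of a polynomial*, arXiv:1203.0539.

[JT] C. Joiţa, M. Tibăr, *Bifurcation set of multi-parameter families of complex curves*, arXiv:1512.07499.

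[KKMS] G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, *Toroidal embeddings I*, Lecture Notes in Math. 339, 1973.

[Ko] J. Kollár, *Relative MMP without $\mathbb Q$-factoriality*, Electron. Res. Arch. 29 (2021).

[K+] J. Kollár et al., *Flips and abundance for algebraic threefolds*, Astérisque 211 (1992).

[KM1] J. Kollár, S. Mori, *Classification of three-dimensional flips*, J. Amer. Math. Soc. 5 (1992).

[KM2] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge, 1998.

[KSB] J. Kollár, N. Shepherd-Barron, *Threefolds and deformations of surface singularities*, Invent. Math. 91 (1988).

[KOS] K. Kurdyka, P. Orro, S. Simon, *Semialgebraic Sard theorem for generalized critical values*, J. Differential Geom. 56 (2000).

[La] H. Laufer, *Weak simultaneous resolution for deformations of Gorenstein surface singularities*, Proc. Sympos. Pure Math. 40 (1983).

[Me] G. Meigniez, *Submersions, fibrations and bundles*, Trans. Amer. Math. Soc. 354 (2002).

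[Mi] M. Miyanishi, *Open algebraic surfaces*, Amer. Math. Soc., 2001.

[Na] N. Nakayama, *The lower semi-continuity of the plurigenera of complex varieties*, Adv. Stud. Pure Math. 10 (1987).

[NZ] A. Némethi, A. Zaharia, *On the bifurcation set of a polynomial function and Newton boundary*, Publ. RIMS 26 (1990).

[Ne1] W. Neumann, *A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves*, Trans. Amer. Math. Soc. 268 (1981).

[Ne2] W. Neumann, *Commensurability and virtual fibration for graph manifolds*, Topology 36 (1997).

[NS] W. Neumann, G. Swarup, *Canonical decompositions of 3-manifolds*, Geom. Topol. 1 (1997).

[Oh] K. Ohno, *The Euler characteristic formula for logarithmic minimal degenerations of surfaces with Kodaira dimension zero and its application to Calabi–Yau threefolds with a pencil*, preprint, 2007.

[OA] OpenAI, *Topological triviality of $\mu$-constant families of surface singularities*, preprint, 2026, github.com/openai/math.

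[Pa] A. Parusiński, *On the bifurcation set of complex polynomial with isolated singularities at infinity*, Compositio Math. 97 (1995).

[Ra] C.P. Ramanujam, *A topological characterisation of the affine plane as an algebraic variety*, Ann. of Math. 94 (1971).

[Sa] F. Sakai, *Weil divisors on normal surfaces*, Duke Math. J. 51 (1984).

[Sc] P. Scott, *There are no fake Seifert fibre spaces with infinite $\pi_1$*, Ann. of Math. 117 (1983).

[ST] D. Siersma, M. Tibăr, *Singularities at infinity and their vanishing cycles*, Duke Math. J. 80 (1995).

[Su] M. Suzuki, *Propriétés topologiques des polynômes de deux variables complexes, et automorphismes algébriques de l'espace $\mathbb C^2$*, J. Math. Soc. Japan 26 (1974).

[Ta] K. Takeuchi, *Bifurcation values of polynomial functions and perverse sheaves*, arXiv:1401.0762.

[Wa] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).

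[Za] M. Zaidenberg, *Isotrivial families of curves on affine surfaces and characterization of the affine plane*, Math. USSR Izv. 30 (1988).
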